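\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\I{{\mathbf 1}}
\def\tr{\operatorname{tr}}
\def\leb{\mathrm{Leb}}
\def\law{\mathrm{Law}}
\def\mE{\mathcal{E}}
\def\mR{\mathcal{R}}
\def\mD{\mathcal{D}}
\def\mK{\mathcal{K}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parindent 0pt
\parskip 4pt

\title{\textbf{The sharp error of the Edgeworth expansion\\ in total variation distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case total variation error of the Edgeworth expansion of any order, jointly
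in the number of summands, the dimension, a moment bound and the size of the absolutely continuous
component. The upper and lower bounds match up to constants which depend only on the order of the
expansion and of the moment. The upper bound extends to independent random vectors with different
laws and arbitrary covariances.
\end{abstract}

\section{Introduction}

This paper is concerned with the size of the error in the asymptotic expansion for the Central Limit
Theorem (CLT), when the test functions are only bounded and measurable. For finite signed measures
on $\R^N$ we write
$$
d_{TV}(\mu,\nu)=\|\mu-\nu\|,\qquad \|\mu\|=\sup\Big\{\Big|\int f\,d\mu\Big|:\|f\|_\infty\le1\Big\}.
$$
A random vector $F$ in $\R^N$ is \emph{isotropic} if it is centred and its covariance is the identity
$I$. Given independent copies $F_1,F_2,\ldots$ of such a vector, $\mu_n$ is the law of
$S_n=n^{-1/2}(F_1+\cdots+F_n)$ and $\gamma$ is the standard Gaussian law. If $F$ has $r\ge2$ moments,
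the Edgeworth measure is
\begin{equation}\label{edge-intro}
\Gamma_{n,r}(dx)=\Big(1+\sum_{m=1}^{r-2}n^{-m/2}\mK_m(x)\Big)\gamma(dx),
\end{equation}
where the polynomials $\mK_m$ are computed from the cumulants of $F$.

For a fixed law, the behaviour as $n\to\infty$ is classical. By Prohorov's theorem \cite{P},
$d_{TV}(\mu_n,\gamma)\to0$ exactly when some $\mu_{n_0}$ has an absolutely continuous component.
Sirazhdinov and Mamatov \cite{SM} obtained the rate $n^{-1/2}$, and \cite[Theorem 19.5]{BR} gives
$d_{TV}(\mu_n,\Gamma_{n,r})=o(n^{-(r-2)/2})$ when $\E|F|^r<\infty$, $r\ge3$. In particular $r+1$ moments give
the order $n^{-(r-1)/2}$, with an unspecified dependence on the law.

Non-asymptotic estimates are less complete. Bally and Caramellino \cite{BC} assume that the law of
$F$ dominates a multiple of the Lebesgue measure on a ball (Doeblin's condition). They keep the terms
$m\le[r/3]$ in (\ref{edge-intro}) and bound the error by
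$$
C\,(1+\E|F|^{r+1})^{[r/3]\vee1}\,n^{-([r/3]+1)/2}.
$$
With Poly \cite{BCP} they reach the order $n^{-(r-1)/2}$ for summands with different laws, but their
constant involves moments of order $2(r+1)$ and higher. Neither paper identifies the correct
dependence on $N$ or on Doeblin's condition. For $N=1$ and $r=2$, Bobkov, Chistyakov and G\"otze
\cite{BCG} bound the error by a multiple of the Lyapunov ratio, when the summands are at bounded
entropic distance from the Gaussian laws. Rachev and Yukich \cite{RY} have a first order bound which
is valid in Banach spaces, provided that one summand is already close to the limit in total variation.

We measure the absolutely continuous component by a number $\omega(F)\in[0,1]$, which records how
much the law of $F$ overlaps its small translates (Definition \ref{def-omega}). It is positive if and
only if such a component exists. A consequence of our main theorem is that, for all $r\ge2$ and all
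$n,N\ge1$,
\begin{equation}\label{intro-main}
d_{TV}(\mu_n,\Gamma_{n,r})\le C_r\Big(N^{(r-3)_+/2}+\omega(F)^{-(r-1)/2}\Big)\frac{\E|F|^{r+1}}{n^{(r-1)/2}},
\end{equation}
where $C_r$ depends on $r$ alone, and that the bracket is of optimal order in both $N$ and $\omega(F)$.
So no dimensional factor is needed for $r=2,3$, and one is unavoidable from $r=4$ on. Theorem
\ref{th-iid} says more: it covers moments of non-integer order, shows that $\omega(F)$ only enters
through an exponentially small term, and gives a matching lower bound for every $n$. Theorem
\ref{th-gen} extends the upper bound to independent summands with arbitrary covariances.

In high dimension, the closest results concern the distance over convex sets, which requires no
regularity. Ling \cite{L} recently proved the Berry--Esseen bound with an absolute constant. Zhilova
\cite{Z} found the worst-case error of the Gaussian approximation under a moment constraint, and the
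two scales $a$ and $b$ of (\ref{ab}) below already appear in her theorem. These papers do not estimate
$d_{TV}(\mu_n,\gamma)$ or higher order expansions. For entropy or for densities in growing dimension,
under stronger assumptions on the law, see \cite{EMZ,BG,K}.

Our proof shows that, up to an exponentially small error, $\mu_n$ is a superposition of measures with a
Gaussian convolution factor of macroscopic variance. An expansion for smooth test functions then
suffices. The idea of isolating a smooth noise inside the sum comes from \cite{BC}; here the noise
is produced by Mineka's coupling \cite{Mi} and by a minimax argument in the spirit of the
Maurey--Nikishin factorization theorem \cite{Ma}. It lives on a microscopic scale, and the main
step (Section \ref{sect-prop}) is to propagate its regularity to scale one without loss in the dimension.
That step uses Stein's exchangeable pairs with bounded displacements, as do \cite{Bo,L}. The
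smooth expansion rests on Barbour's cumulant identity \cite{Ba}, and the last step is a composition
argument of the kind used in \cite{RY}.

\section{Main results}

We write $|\cdot|$ for the Euclidean norm of vectors and for the Hilbert--Schmidt norm of tensors.
Symmetric matrices are compared as quadratic forms. The centred Gaussian law with covariance $\Sigma$ is
$\gamma_\Sigma$, and $\gamma_v=\gamma_{vI}$ for $v>0$. Unless otherwise stated, $C$ and $c$ are positive
constants which depend only on the parameters $r$ and $s$ below. They never depend on $N$.

\begin{definition}\label{def-omega}
The \emph{overlap coefficient} of a random vector $X$ is
$$
\omega(X)=\sup_{0<\tau\le1}\tau^2m_X(\tau),\qquad\mbox{where}\quad
m_X(\tau)=\inf_{|h|\le\tau}\Big(1-\frac12d_{TV}\big(\law(X),\law(X+h)\big)\Big).
$$
\end{definition}

The quantity under the infimum is the mass of the minimum of the two laws. The next proposition is
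proved in Appendix \ref{app}.

\begin{proposition}\label{prop-omega}
$(i)$ $\omega(X)>0$ if and only if $X$ has an absolutely continuous component.

$(ii)$ $\omega(X/t)\ge t^{-2}\omega(X)$ for $t\ge1$.

$(iii)$ If $\law(X)$ dominates $m_0$ times the uniform law on a ball of radius $r_0$, then
$\omega(X)\ge\frac18m_0\min(1,r_0^2/N)$.

$(iv)$ If $X$ has a density $p$ with $\|\partial_hp\|_{L^1}\le|h|/\sigma$ for all $h$, where $\sigma\le1$, then
$\omega(X)\ge\sigma^2/2$. This is the case if $\law(X)$ has the convolution factor $\gamma_{\sigma^2}$, or if
its Fisher information matrix is at most $\sigma^{-2}I$.
\end{proposition}

Let $S$ be a centred vector with covariance $\Sigma$ and $r\ge2$ finite moments. Let $\kappa_p(z)$ be the
$p$th cumulant of $\<z,S\>$, a homogeneous polynomial of degree $p$. We define polynomials $P_m$, of
degree at most $3m$, and the Edgeworth approximation of $S$ by
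\begin{equation}\label{edge}
\exp\Big(\sum_{p=3}^rt^{p-2}\frac{\kappa_p}{p!}\Big)=\sum_{m\ge0}t^mP_m,\qquad
\Gamma_r(S)=\sum_{m=0}^{r-2}P_m(-\partial)\gamma_\Sigma .
\end{equation}
The measure in (\ref{edge-intro}) is $\Gamma_{n,r}=\Gamma_r(S_n)$. It equals $\gamma$ if $r=2$, or if the
moments of $F$ up to order $r$ are the Gaussian ones.

\begin{theorem}\label{th-iid}
Let $r\ge2$ be an integer and let $s\in[r,r+1]$, $s>2$. For $n,N\ge1$ and $\beta>0$ set
\begin{equation}\label{ab}
a=\frac{\beta^{1/(s-2)}}{\sqrt n},\qquad b=N^{\frac{s-4}{2(s-2)}}\,a,\qquad \mE=a^{s-2}+b^{r-1}.
\end{equation}
$(i)$ Every isotropic $F$ in $\R^N$ with $\E|F|^s\le\beta$ and $\omega(F)\ge\omega_0$ satisfies
$$
d_{TV}(\mu_n,\Gamma_{n,r})\le C\big(\mE+e^{-c\,\omega_0/a^2}\big).
$$
$(ii)$ If $\beta\ge CN^{s/2}$ and $0<\omega_0\le1/4$, then for every $n$ there is an isotropic $F$ in
$\R^N$ with $\E|F|^s\le\beta$ and $\omega(F)\ge\omega_0$ such that
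$$
d_{TV}(\mu_n,\Gamma_{n,r})\ge c\min\big(1,\ \mE+e^{-C\omega_0/a^2}\big).
$$
\end{theorem}

One always has $\E|F|^s\ge N^{s/2}$ and $\omega(F)\le1$, so $(ii)$ covers the whole range of parameters up
to constant factors. It is a worst-case statement: particular laws may converge faster.

\begin{corollary}\label{cor}
Inequality (\ref{intro-main}) holds. For every $N$ and $0<\omega_0\le1/4$, the smallest constant which can
multiply $\E|F|^{r+1}n^{-(r-1)/2}$, for all $n$ and all isotropic $F$ with $\omega(F)\ge\omega_0$, is at least
$c_r(N^{(r-3)_+/2}+\omega_0^{-(r-1)/2})$.
\end{corollary}

We turn to summands with different laws. For independent centred vectors $X_1,\ldots,X_n$ and
$A\subset\{1,\ldots,n\}$, let $S_A=\sum_{i\in A}X_i$, with law $\mu_A$ and covariance $\Sigma_A$. We omit the
subscript for the full sum. We use the truncated Lyapunov ratios
$$
\ell_p=\sum_{i=1}^n\E\min(|X_i|^2,|X_i|^p),\qquad \Lambda_r=\sum_{i=1}^n\E\min(|X_i|^r,|X_i|^{r+1}),
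$$
and we set $\mR=\Lambda_2$ if $r=2$ and $\mR=\Lambda_r+\ell_4^{(r-1)/2}$ if $r\ge3$.

\begin{theorem}\label{th-gen}
Let $r\ge2$ be an integer and $s>2$ any real number. Suppose that $\Sigma=I$ and $\mR\le1$, and let $a>0$ satisfy
$\ell_s\le a^{s-2}$. Then
$$
d_{TV}\big(\mu,\Gamma_r(S)\big)\le C\big(\mR+e^{-cJ}\big),\qquad J=\sum_{i=1}^n\omega(X_i/a).
$$
The same bound holds with $J=\sum_j\omega(S_{B_j}/a)$, for any disjoint blocks of indices $B_j$ such that
$\sum_j\Sigma_{B_j}\le I/2$.
\end{theorem}

\begin{remark}\rm
Suppose that $\omega(F)$ is bounded below. If $r\ge3$ and $\E|F|^{r+1}=O(N^{(r+1)/2})$, then
(\ref{intro-main}) reads $d_{TV}(\mu_n,\Gamma_{n,r})=O((N^2/n)^{(r-1)/2})$. Thus the natural small parameter
of the expansion is $N^2/n$, and by Theorem \ref{th-iid}$(ii)$ it cannot be improved.
\end{remark}

\begin{remark}\rm\label{rem-blocks}
The version with blocks allows singular summands. Take $[n/(2n_0)]$ blocks of length $n_0$ in the proof of
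Theorem \ref{th-iid}$(i)$. That statement then holds with $\omega_0=\omega(F_1+\cdots+F_{n_0})/n_0$, for any $n_0$.
So it applies under Prohorov's necessary condition. Blocks also cover the degenerate summands of
\cite{BCP}: the order $n^{-(r-1)/2}$ in total variation holds there with only $r+1$ moments (Proposition
\ref{prop-deg}). We do not treat the unbounded test functions and their derivatives considered in \cite{BCP}.
\end{remark}

Section \ref{sect-gauss} produces the Gaussian factor. Section \ref{sect-exp} contains the expansion, the proofs
of the theorems and the extremal examples.

\section{Extraction of a Gaussian component}\label{sect-gauss}

\subsection{A calculus for regular measures}

Let $B\ge0$ be a matrix. A signed measure $\nu$ is \emph{$B$-regular} if $\|\nu\|\le1$ and its distributional
derivatives are finite measures with $\|\partial_h\nu\|^2\le\<Bh,h\>$ for all $h\in\R^N$. When $B=\sigma^{-2}I$ we
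say that $\nu$ is \emph{regular at scale $\sigma$}. For instance, $\gamma_v$ is regular at scale $\sqrt v$.
Convolution with a measure of norm at most $1$ preserves $B$-regularity. For a tensor $T$ of order $k$ we write
$T(\partial)=\sum T_{j_1\ldots j_k}\partial_{j_1}\cdots\partial_{j_k}$.

\begin{lemma}\label{lem-calc}
$(i)$ Let $V_1,\ldots,V_N$ be finite signed measures with $\|\sum_j\theta_jV_j\|^2\le\<Q\theta,\theta\>$ for all
$\theta$, and let $\nu$ be $B$-regular. Then $\|\sum_jV_j*\partial_j\nu\|^2\le\frac\pi2\tr(BQ)$.

$(ii)$ If $\nu_l$ is $B_l$-regular for $l=1,\ldots,k$, then
$$
\|T(\partial)(\nu_1*\cdots*\nu_k)\|\le(\pi/2)^{k/2}\,\big|(B_1^{1/2}\otimes\cdots\otimes B_k^{1/2})T\big|.
$$
\end{lemma}

\textbf{Proof.} Write $V_j=v_j\,\zeta$ with $\zeta$ a positive measure, and let $G$ have law $\gamma$. Then
$$
\Big\|\sum_jV_j*\partial_j\nu\Big\|\le\int\|\partial_{v(x)}\nu\|\,\zeta(dx)\le\int|B^{1/2}v|\,d\zeta
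=\sqrt{\pi/2}\;\E\int|\<B^{1/2}G,v\>|\,d\zeta .
$$
The last expectation is at most $\E\<QB^{1/2}G,B^{1/2}G\>^{1/2}\le(\tr BQ)^{1/2}$. For $(ii)$, argue by induction
on $k$ and apply $(i)$ to $\nu=\nu_k$ and $V_j=T_{\cdot\ldots\cdot j}(\partial)(\nu_1*\cdots*\nu_{k-1})$. $\square$

For a polynomial $P(z)=\sum_k\<T_k,z^{\otimes k}\>$ with symmetric tensors $T_k$, set $\|P\|_*=\sum_k|T_k|$.
Symmetrization is an orthogonal projection, so $\|PQ\|_*\le\|P\|_*\|Q\|_*$. Writing
$\gamma_v=\gamma_{v/k}^{*k}$, we deduce from $(ii)$ that
\begin{equation}\label{gauss}
\|P(-\partial)\gamma_\Sigma\|\le C_d\,v^{-d/2}\|P\|_*\qquad\mbox{if }\deg P\le d,\ \Sigma\ge vI,\ 0<v\le1 .
\end{equation}
We also use a Bessel inequality. If $\Pi$ is a positive measure with $\int xx^T\Pi(dx)\le I$ and $\xi$ is a
tensor-valued function, then
\begin{equation}\label{bessel}
\Big|\int\xi(x)\otimes x\,\Pi(dx)\Big|^2\le\int|\xi|^2\,d\Pi .
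\end{equation}
For scalar $\xi$ this follows by testing against a unit vector and using Cauchy--Schwarz. The general case follows by
summing over the components of $\xi$.

\subsection{From the overlap to regular measures}

In this subsection $Y$ is a finite sum of independent vectors $Y_j$, its law is $\nu$, and
$H=\sum_j\omega(Y_j)\ge1$. The constants are absolute.

\begin{lemma}\label{lem-shift}
For every $h\in\R^N$ one has $\|\nu*\delta_h-\nu\|\le C(1+|h|)/\sqrt H$.
\end{lemma}

\textbf{Proof.} Every $h$ is a difference of two vectors with norms in $[1,1+|h|]$, so we may assume $|h|\ge1$.
Choose $\tau_j\le1$ such that $m_j=m_{Y_j}(\tau_j)$ satisfies $\tau_j^2m_j\ge\omega(Y_j)/2$. Then choose
$t_j\in\{1,\frac12,\frac14,\ldots\}$ with $\tau_j/2<t_j|h|\le\tau_j$, and number the summands so that $t_1\ge t_2\ge\cdots$.

The minimum of the laws of $Y_j\pm t_jh/2$ has mass at least $m_j$, and its translates by $\pm t_jh/2$ are both
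dominated by the law of $Y_j$. We can therefore realize
$$
Y_j=Y_j'+\chi_j\xi_j\,t_jh/2,
$$
where $\chi_j\in\{0,1\}$, $\E\chi_j\ge m_j$, and $\xi_j$ is a symmetric sign independent of $(Y_j',\chi_j)$.

Let $W_k=\sum_{j\le k}\chi_j\xi_jt_j$, and let $W$ be the final value of this walk. Both $W_{k-1}$ and $1$ belong to
$t_k\mathbb Z$, so the walk cannot cross the level $1$ without visiting it. Reverse all the signs up to the first visit
(all of them if there is none). This does not change the law of the signs given $(Y'_j,\chi_j)_j$, and it turns $Y$ into $Y-h$
whenever a visit occurs. By the reflection principle a visit has probability at least $2\P(W>1)$. Hence
$\|\nu*\delta_h-\nu\|\le2\P(|W|\le1)$. The steps of the walk are independent, centred and bounded by $1$, and
$\E W^2\ge H/(8|h|^2)$. The one-dimensional Berry--Esseen inequality gives
$\P(|W|\le1)\le C(\E W^2)^{-1/2}$. $\square$

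Convolving $\nu$ with a kernel would now give a regular measure, but would cost a factor $\sqrt N$ in the scale. We avoid
this loss by working with the square root of the density.

\begin{lemma}\label{lem-reg}
There is a measure $\nu'$, regular at scale $cH^{1/4}$, with $\|\nu-\nu'\|\le CH^{-1/4}$.
\end{lemma}

\textbf{Proof.} Write the bound of Lemma \ref{lem-shift} as $\eta(1+|h|)$. The density $p$ of $\nu*\gamma_{1/N}$ satisfies the
same bound, and it is within $2\eta$ of $\nu$. It has finite Fisher information, so $\psi=\sqrt p$ belongs to $H^1(\R^N)$.
With the unitary Fourier transform, $\varrho(d\xi)=|\hat\psi(\xi)|^2d\xi$ is a probability measure with finite second moment, and
$$
2\int(1-\cos\<h,\xi\>)\,\varrho(d\xi)=\|\psi(\cdot-h)-\psi\|_{L^2}^2\le\|p(\cdot-h)-p\|_{L^1}\le\eta(1+|h|).
$$
Let $U\ge0$ be a matrix of trace $1$, and integrate in $h$ with respect to $\gamma_U$. Since
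$1-e^{-t/2}\ge\frac13\min(1,t)$, we get $\int\min(1,\<U\xi,\xi\>)\,d\varrho\le3\eta$. The left hand side is the minimum,
over measurable $w:\R^N\to[0,1]$, of
$$
\Psi(w,U)=\int\big(1-w(\xi)+w(\xi)\<U\xi,\xi\>\big)\,\varrho(d\xi).
$$
The function $\Psi$ is affine and continuous in each variable, and both variables range over compact convex sets (for $w$ we
use the weak-$*$ topology of $L^\infty(\varrho)$). By the minimax theorem \cite{F}, a single $w$ satisfies
$\Psi(w,U)\le3\eta$ for all $U$. Define $\phi$ by $\hat\phi=w\hat\psi$. Then
$$
\|\phi\|_{L^2}\le1,\qquad\|\phi-\psi\|_{L^2}^2\le3\eta,\qquad\|\partial_h\phi\|_{L^2}^2\le3\eta|h|^2 .
$$
By Cauchy--Schwarz, $\nu'=|\phi|^2dx$ is within $2\sqrt{3\eta}$ of $p$, and $\|\partial_h\nu'\|\le2\sqrt{3\eta}\,|h|$. $\square$

\subsection{Propagation of the regularity}\label{sect-prop}

Until the end of Section \ref{sect-gauss}, the $X_i$ are independent and centred, with total covariance $\Sigma\le I$, and
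$q=\lceil s\rceil\ge3$. Let $\Delta_i=\tilde X_i-X_i$, where $(\tilde X_i)$ is an independent copy of $(X_i)$. Set
$\Pi_A=\frac12\sum_{i\in A}\law(\Delta_i)$, so that $\int xx^Td\Pi_A=\Sigma_A$, and write $\Pi$ for the full sum. For
$0<\sigma\le1$ and matrices $U\ge0$, define
$$
M=\int xx^T\min(1,|x|/\sigma)^q\,d\Pi,\qquad\lambda=\tr M,\qquad
\Phi(U)=\sigma^{-2}\int_{|x|\le\sigma}xx^T\<Ux,x\>\,d\Pi .
$$
We have $M\le I$ and $\Phi(I)\le I$. Since $|\Delta_i|\le2\max(|X_i|,|\tilde X_i|)$, we also have
\begin{equation}\label{lambda}
\int\min(|x|^2,|x|^p)\,d\Pi\le2^p\ell_p,\qquad\lambda\le2^p\ell_p\,\sigma^{2-p}\qquad(2<p\le q+2).
\end{equation}
The defect in the Gaussian integration by parts formula for $S_A$ is the distribution
$$
V_{A,\theta}=\<\theta,x\>\mu_A+\partial_{\Sigma_A\theta}\,\mu_A,\qquad
V_{A,\theta}(u)=\E\big[\<\theta,S_A\>u(S_A)-\<\Sigma_A\theta,\nabla u(S_A)\>\big].
$$

\begin{lemma}\label{lem-stein}
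Suppose that $\lambda\le1$. Let $\nu=\nu_0*\nu_1*\cdots*\nu_{q+1}$, where $\nu_0$ is $B$-regular and the other factors are
regular at scale $\sigma$. Then
$$
\|V_{A,\theta}*\nu\|^2\le C\big\<(\Phi(B)+\sigma^{-2}M)\theta,\theta\big\>.
$$
\end{lemma}

\textbf{Proof.} Let $f\in C_c^\infty$ with $|f|\le1$, and let $u(x)=\int f(x+y)\nu(dy)$. We must estimate $V_{A,\theta}(u)$. For a
tensor $T$ of order $k$ put $|T|_B=|(B^{1/2}\otimes I\otimes\cdots\otimes I)T|$. By Lemma \ref{lem-calc}$(ii)$,
\begin{equation}\label{uder}
\|T(\partial)u\|_\infty\le C\sigma^{-k}|T|,\qquad\|T(\partial)u\|_\infty\le C\sigma^{1-k}|T|_B\qquad(1\le k\le q+1).
\end{equation}
Exchanging $X_i$ and $\tilde X_i$ shows that
$$
\E\<\theta,S_A\>u(S_A)=\frac12\sum_{i\in A}\E\<\theta,\Delta_i\>\big(u(S_A+\Delta_i)-u(S_A)\big).
$$
On $\{|\Delta_i|\le\sigma\}$ we use Taylor's formula of order $q$ at $S_A$. On the complement we bound the increment by
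$C|\Delta_i|/\sigma$. With the random tensors
$$
T_k=\frac12\sum_{i\in A}\<\theta,\Delta_i\>\Delta_i^{\otimes k}\,\I_{|\Delta_i|\le\sigma},
$$
we obtain
\begin{equation}\label{Vexp}
V_{A,\theta}(u)=\sum_{k=1}^q\frac1{k!}\E\<T_k-\E T_k,D^ku(S_A)\>+\sum_{k=2}^q\frac1{k!}\E\<\E T_k,D^ku(S_A)\>+R .
\end{equation}
The remainder $R$ includes the term coming from
$\Sigma_A\theta-\E T_1=\int_{|x|>\sigma}\<\theta,x\>x\,d\Pi_A$. It satisfies
$$
|R|\le\frac C\sigma\int|\<\theta,x\>|\,|x|\min(1,|x|/\sigma)^q\,d\Pi\le\frac C\sigma\big(\lambda\<M\theta,\theta\>\big)^{1/2}.
$$
Put $\varphi=\<\Phi(B)\theta,\theta\>=\sigma^{-2}\int_{|x|\le\sigma}\<\theta,x\>^2\<Bx,x\>\,d\Pi$. Independence gives
$\E|T_k-\E T_k|_B^2\le\sigma^{2k}\varphi$. For $k\ge2$, inequality (\ref{bessel}) applied to the last tensor factor gives
$|\E T_k|_B^2\le\sigma^{2k-2}\varphi$. By the second bound in (\ref{uder}), each term of the two sums in (\ref{Vexp}) is at most
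$C\sqrt\varphi$ in absolute value. $\square$

The next lemma is the key point. A measure regular at scale $\sigma$ corresponds to the matrix $\sigma^{-2}I$, whose trace is
$N\sigma^{-2}$. A bounded number of convolutions replaces the singular part of this matrix by one of trace $O(\lambda\sigma^{-2})$. We set
$K=2q+1$.

\begin{lemma}\label{lem-prop}
Suppose that $\lambda\le1$. Let $A_1,\ldots,A_q$ satisfy $\Sigma_{A_k}\ge I/(16K)$, and let $\nu$ be a convolution of
$q(q+1)+1$ measures regular at scale $\sigma$. Then $\nu*\mu_{A_1}*\cdots*\mu_{A_q}$ is $C(I+\sigma^{-2}U)$-regular, for a matrix
$U\ge0$ with $\tr U\le C\lambda$.
\end{lemma}

\textbf{Proof.} Let $\|\cdot\|_p$ be the Schatten norm. We first show that, for $U\ge0$ and $1\le p'<p\le\infty$,
\begin{equation}\label{schatten}
\|\Phi(U)\|_{p'}\le\lambda^{1/q}\|U\|_p\qquad\mbox{if}\quad\frac1{p'}=\frac1p+\frac1q .
\end{equation}
Let $\hat x=x/|x|$ and $\tilde\Pi(dx)=|x|^2\Pi(dx)$. For $1\le p<\infty$, Jensen's inequality gives
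$\int\<U\hat x,\hat x\>^pd\tilde\Pi\le\int\<U^px,x\>\,d\Pi\le\tr U^p$. So the $L^p(\tilde\Pi)$ norm of $\<U\hat x,\hat x\>$ is at most
$\|U\|_p$, and this is also true for $p=\infty$. For $U'\ge0$,
$$
\tr(\Phi(U)U')=\int\<U\hat x,\hat x\>\,\<U'\hat x,\hat x\>\,\frac{|x|^2}{\sigma^2}\I_{|x|\le\sigma}\,d\tilde\Pi .
$$
The third factor has $L^q(\tilde\Pi)$ norm at most $\lambda^{1/q}$. H\"older's inequality and the duality of Schatten norms give
(\ref{schatten}).

Let $\zeta_k$ be the convolution of $\mu_{A_1},\ldots,\mu_{A_k}$ and of the first $k(q+1)+1$ factors of $\nu$. We prove by induction
on $k\le q$ that $\zeta_k$ is $C(I+\sigma^{-2}U_k)$-regular, with $\|U_k\|_{q/k}\le C\lambda^{k/q}$. For $k=0$ take $U_0=I$. For the
induction step let $A=A_{k+1}$, and let $\nu'$ be the convolution of $\zeta_k$ with the next $q+1$ factors of $\nu$. Then
$$
\partial_{\Sigma_A\theta}\,\zeta_{k+1}=V_{A,\theta}*\nu'-(\<\theta,x\>\mu_A)*\nu',
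$$
and the last measure has norm at most $|\theta|$. Lemma \ref{lem-stein} with $\nu_0=\zeta_k$, together with $\Phi(I)\le I$, yields
$$
\|\partial_{\Sigma_A\theta}\,\zeta_{k+1}\|^2\le C|\theta|^2+C\sigma^{-2}\<(\Phi(U_k)+M)\theta,\theta\>.
$$
So we can take $U_{k+1}=\Sigma_A^{-1}(\Phi(U_k)+M)\Sigma_A^{-1}$. Its norm is estimated by (\ref{schatten}) and by
$\|M\|_p\le\lambda^{1/p}$, which follows from $0\le M\le I$. The case $k=q$ is the statement. $\square$

\subsection{The Gaussian component}

Let $K'=K(q+1)+2$. Let $Z$ have law $\gamma_\Sigma$ and be independent of the $X_i$. For $0\le w\le1$ set
$S_w=wS+\sqrt{1-w^2}\,Z$. For $u\in C_b^\infty$ and $w<1$, Gaussian integration by parts gives
\begin{equation}\label{OU}
\frac d{dw}\E u(S_w)=\E\big[\<S,\nabla u(S_w)\>-w\<\Sigma,D^2u(S_w)\>\big].
\end{equation}

\begin{proposition}\label{prop-gauss}
There is $\delta=\delta(s)\in(0,1)$ with the following property. Suppose that the indices are partitioned into $K$ sets $A_k$ with
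$\Sigma_{A_k}\ge I/(16K)$. Let $\nu$ be a convolution of $K'$ measures regular at scale $\sigma>0$. If $\ell_4\le\delta$ and
$\ell_s\le\delta\sigma^{s-2}$, then
$$
\big\|\big(\law(S)-\law(S_{1/2})\big)*\nu\big\|\le1/4 .
$$
\end{proposition}

\textbf{Proof.} If $\sigma\le1$ put $p=s$. Otherwise replace $\sigma$ by $1$ and put $p=4$. In both cases $\sigma\le1$ and
$\ell_p\le\delta\sigma^{p-2}$. For small $\delta$, (\ref{lambda}) gives $\lambda\le1$ at every scale in $[\sigma,1]$.

\textbf{Step 1.} Let $\mD$ be the distribution $\mD(u)=\E[\<S,\nabla u(S)\>-\<\Sigma,D^2u(S)\>]$. By independence,
$$
\mD=-\sum_{k=1}^K\sum_{j=1}^N\partial_jV_{A_k,e_j}*\mu_{A_k^c},
$$
where $(e_j)$ is the canonical basis. Fix $k$ and divide the other $2q$ sets into two families of $q$ sets. Give $q(q+1)+1$
factors of $\nu$ to each family. Lemma \ref{lem-prop} provides two measures $\nu',\nu''$, and $q+1$ factors of $\nu$ remain unused.
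By adding the two matrices we may assume that $\nu'$ and $\nu''$ are both $B$-regular, with
$$
B=C(I+\sigma^{-2}U),\qquad\tr U\le C\lambda,\qquad\mbox{and hence}\quad U\le CI .
$$
Apply Lemma \ref{lem-stein} with $\nu_0=\nu'$ and the unused factors, and then Lemma \ref{lem-calc}$(i)$ with $\nu''$. The square of the
norm of the $k$th term of $\mD*\nu$ is at most $C\tr(B\Phi(B))+C\sigma^{-2}\tr(BM)$. We have $\tr(BM)\le C\sigma^{-2}\lambda$ and
$$
\tr(B\Phi(B))=\sigma^{-2}\int_{|x|\le\sigma}\<Bx,x\>^2d\Pi
\le C\sigma^{-2}\int_{|x|\le\sigma}\big(|x|^4+\sigma^{-2}\<Ux,x\>\big)d\Pi\le C\Big(\frac{\ell_4}{\sigma^2}+\frac\lambda{\sigma^4}\Big).
$$
Using (\ref{lambda}) we conclude that
\begin{equation}\label{Dnu}
\|\mD*\nu\|\le C\big(\ell_4^{1/2}\sigma^{-1}+\ell_p^{1/2}\sigma^{-1-p/2}\big).
\end{equation}
The same proof works at any scale in $[\sigma,1]$, for any convolution of $K'$ measures regular at that scale.

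\textbf{Step 2.} Let $f\in C_c^\infty$ with $|f|\le1$, let $u(x)=\int f(x+y)\nu(dy)$, and let $\frac12\le w<1$. The right hand side of
(\ref{OU}) equals $w^{-1}\mD(g)$, where
$$
g(x)=\E u\big(wx+\sqrt{1-w^2}Z\big)=\int f(w(x+y))\,\nu_w(dy)
$$
and $\nu_w$ is the image of $\nu*\gamma_{(1-w^2)\Sigma}$ under $y\mapsto y/w$. Divide the Gaussian factor into $K'$ equal parts and
attach one part to each factor of $\nu$. Since $\Sigma\ge I/16$, this shows that $\nu_w$ is a convolution of $K'$ measures regular at scale
$$
\sigma_w=\max\big(\sigma,\sqrt{(1-w)/(16K')}\big)\in[\sigma,1].
$$
By (\ref{Dnu}), and because $p>2$,
$$
|\E u(S)-\E u(S_{1/2})|\le C\int_{1/2}^1\big(\ell_4^{1/2}\sigma_w^{-1}+\ell_p^{1/2}\sigma_w^{-1-p/2}\big)dw
\le C\big(\ell_4^{1/2}+\ell_p^{1/2}\sigma^{1-p/2}\big)\le C\sqrt\delta .
$$
It remains to take $\delta$ small. $\square$

\section{The Edgeworth expansion}\label{sect-exp}

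In Sections \ref{sect-smooth} and \ref{sect-err} we work under the hypotheses of Theorem \ref{th-gen}. We write
$\Gamma_A=\Gamma_r(S_A)$ and $\Gamma=\Gamma_r(S)$, and we put $\eps=\mR^{1/(r-1)}\le1$. Thus $\Lambda_r\le\eps^{r-1}$. Moreover
$\ell_4\le\eps^2$ if $r\ge3$, and $\ell_4\le\eps$ for all $r\ge2$.

\subsection{The expansion after Gaussian smoothing}\label{sect-smooth}

For every $A$, the polynomials associated with $S_A$ in (\ref{edge}) satisfy
\begin{equation}\label{cum}
\|\kappa_p\|_*\le C\eps^{p-2}\quad(3\le p\le r),\qquad\mbox{and hence}\qquad\|P_m\|_*\le C\eps^m\quad(m\le r-2).
\end{equation}
Indeed, cumulants are additive, and those of $X_i$ are polynomials in its moments. So
$\|\kappa_p\|_*\le C\sum_i\E|X_i|^p$. The events $\{|X_i|>1\}$ contribute at most $\Lambda_r\le\eps^{p-2}$ to this sum. For $p\ge4$, the
events $\{|X_i|\le1\}$ contribute at most $2\eps^{p-2}$, because $|x|^p\le\eps^{p-4}|x|^4+\eps^{p-r-1}|x|^{r+1}$. For $p=3$ the
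cumulant tensor is $\sum_{i\in A}\E X_i^{\otimes3}$, and by (\ref{bessel}) the part with $|X_i|\le1$ has norm at most
$\ell_4^{1/2}\le\eps$.

Two consequences follow from (\ref{gauss}). First, $\|\Gamma\|\le C$. Second,
\begin{equation}\label{mult}
\|\Gamma_A*\Gamma_{A^c}-\Gamma\|\le C\eps^{r-1},
\end{equation}
because this difference only involves products of a polynomial $P_m$ of $S_A$ and a polynomial $P_{m'}$ of $S_{A^c}$ with
$m+m'\ge r-1$.

\begin{proposition}\label{prop-smooth}
For every $A$ and $0<v\le1$ one has $\|(\mu_A-\Gamma_A)*\gamma_v\|\le Cv^{-C}\eps^{r-1}$.
\end{proposition}

\textbf{Proof.} For $u\in C_b^\infty$ let $[u]=\sup|D^ru|+\sup|D^{r+1}u|$. We need the following form of Barbour's identity \cite{Ba}.
If $X$ is centred, with cumulants $\kappa^X_p$, then
\begin{equation}\label{barbour}
\Big|\E\<X,\nabla u(X)\>-\sum_{p=2}^r\frac{\E(\kappa_p^X(\partial)u)(X)}{(p-1)!}\Big|\le C[u]\,\E\big(|X|^r\min(1,|X|)\big).
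\end{equation}
For $u(x)=\<z,x\>^k$ with $k\le r$ the left hand side vanishes, by the usual recursion between moments and cumulants. So it vanishes for all
polynomials of degree at most $r$, and we may subtract from $u$ its Taylor polynomial of order $r$ at $0$. Then
$|D^pu(x)|\le C[u]\,|x|^{r-p}\min(1,|x|)$ for $1\le p\le r$. Now (\ref{barbour}) follows from $\|\kappa^X_p\|_*\le C\E|X|^p$, since two
nondecreasing functions of $|X|$ are positively correlated.

From here on, $S$, $S_w$, $\kappa_p$ and $P_m$ refer to the sum over $A$. In (\ref{OU}), we apply (\ref{barbour}) to each $X_i$, conditionally on
the other variables, with a function of the form $x\mapsto w^{-1}u(wx+y)$. The terms with $p=2$ cancel $w\<\Sigma_A,D^2u\>$, and we get
\begin{equation}\label{flow}
\Big|\frac d{dw}\E u(S_w)-\E(k_w(\partial)u)(S_w)\Big|\le C[u]\Lambda_r,\qquad k_w=\sum_{p=3}^r\frac{w^{p-1}}{(p-1)!}\kappa_p .
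\end{equation}
Let $P_m^w$ be defined as in (\ref{edge}) with $(1-w^p)\kappa_p$ in place of $\kappa_p$, and let $Q_w=\sum_{m=0}^{r-2}P_m^w$. Then
$Q_1=1$, $Q_0=\sum_{m=0}^{r-2}P_m$ and $\|P_m^w\|_*\le C\eps^m$. Differentiating the generating series in $w$ gives
$$
\partial_wQ_w+k_wQ_w=\sum_{p=3}^r\ \sum_{m=r+1-p}^{r-2}\frac{w^{p-1}}{(p-1)!}\kappa_pP_m^w .
$$
By (\ref{cum}), this polynomial has norm at most $C\eps^{r-1}$.

Take $u=f*\gamma_v$ with $f\in C_c^\infty$ and $|f|\le1$, and set $g(w)=\E(Q_w(\partial)u)(S_w)$. By (\ref{flow}) applied to
$Q_w(\partial)u$ and by (\ref{gauss}), we have $|g'(w)|\le Cv^{-C}\eps^{r-1}$. Finally $g(1)-g(0)$ is the integral of $f$ with respect to
$(\mu_A-\Gamma_A)*\gamma_v$. $\square$

\subsection{Removing the smoothing: proof of Theorem \ref{th-gen}}\label{sect-err}

We first select groups of summands with a prescribed share of the covariance. Write $\ell_s(A)$ for the part of the sum $\ell_s$ indexed by $A$.

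\begin{lemma}\label{lem-select}
One has $\sum_i|\Sigma_{\{i\}}|^2\le2\ell_4$. If $\Sigma_{A_0}\ge I/4$ and $256\,\ell_4\le v\le1$, then there is $A\subset A_0$ such that
$$
\frac v8I\le\Sigma_A\le2vI,\qquad\ell_s(A)\le4v\ell_s .
$$
\end{lemma}

\textbf{Proof.} Split $\Sigma_{\{i\}}=\Sigma'+\Sigma''$ according to $|X_i|\le1$ or $|X_i|>1$. Then
$|\Sigma'|^2\le\E|X_i|^4\I_{|X_i|\le1}$, and $|\Sigma''|^2\le\tr\Sigma''$ because $0\le\Sigma''\le I$. This proves the first claim. Now keep
each index of $A_0$ independently with probability $v$. Then $\E|\Sigma_A-v\Sigma_{A_0}|^2\le2v\ell_4$, so
$|\Sigma_A-v\Sigma_{A_0}|>v/8$ has probability at most $1/2$. The event $\ell_s(A)>4v\ell_s$ has probability at most $1/4$. $\square$

\textbf{Proof of Theorem \ref{th-gen}.} Since $\|\Gamma\|\le C$, we may assume that $\eps$ is small and $J$ is large, in terms of $r$ and $s$.

\textbf{Step 1: reduction to blocks.} Suppose that $J=\sum_i\omega(X_i/a)$. Form a set $A$ by keeping each index independently with
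probability $1/4$. By Chebyshev's inequality, $|\Sigma_A-I/4|>1/4$ has probability at most $8\ell_4$, and
$\sum_{i\in A}\omega(X_i/a)<J/8$ has probability at most $16/J$. For some $A$ neither event occurs, and its elements can serve as blocks.
So it suffices to prove the second statement. We call \emph{free} the indices which belong to no block. Their total covariance is at least $I/2$.

\textbf{Step 2: the noise.} Let $\delta$ be given by Proposition \ref{prop-gauss} and let $\rho=(2/\delta)^{1/(s-2)}$. By Lemma \ref{lem-reg}
there is $H=H(s)$ with the following property. If a family of blocks satisfies $\sum\omega(S_{B_j}/a)\ge H$, then the law of its sum is within
$1/(4K')$ of a measure regular at scale $\rho a$. Since $\omega\le1$, we can form $[J/(H+1)]$ disjoint families of this kind. Let
$$
k=\Big[\min\Big(\frac J{K'(H+1)},\ c_1\eps^{-1/4}\Big)\Big]\ge1,
$$
where $c_1=c_1(s)$ is small. To each $j=1,\ldots,k$ we assign $K'$ families. The law $\nu_j$ of their total sum satisfies
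$\|\nu_j-\nu_j'\|\le1/4$, where $\nu_j'$ is a convolution of $K'$ measures regular at scale $\rho a$.

\textbf{Step 3: the Gaussian factors.} For $j=0,\ldots,k$ let $t_j^2=1/(8(j+1)^2)$ and $v_j=t_j^2/(2K)$. Since $\ell_4\le\eps$, we can fix $c_1$ so that
$\ell_4\le\min(v_j/256,\delta t_j^4)$ for all these $j$. Using Lemma \ref{lem-select} repeatedly, we remove from the free indices, for each $j$,
$K$ sets with parameter $v_j$. Let $E_j$ be their union. The total covariance removed is at most $\sum_jt_j^2I\le I/4$, so the lemma remains
applicable at every stage. We have
$$
\frac{t_j^2}{16}I\le\Sigma_{E_j}\le t_j^2I,\qquad\ell_s(E_j)\le2t_j^2a^{s-2}.
$$
The rescaled vectors $X_i/t_j$, $i\in E_j$, form $K$ groups with covariances at least $I/(16K)$. Their ratio $\ell_4$ is at most $\delta$. Their ratio
$\ell_s$ is at most $2(a/t_j)^{s-2}=\delta\sigma^{s-2}$, where $\sigma=\rho a/t_j$. For $j\ge1$ we may therefore apply Proposition \ref{prop-gauss}
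to them and to the rescaled $\nu_j'$. The vector $S_{1/2}$ contains an independent Gaussian part with three quarters of the covariance. Returning to the original
scale, we get
$$
\mu_{E_j}*\nu_j=\gamma_{u_j}*\zeta_j+R_j,\qquad u_j=t_j^2/32,\quad\|\zeta_j\|\le1,\quad\|R_j\|\le1/2 .
$$
Let $A=E_0$. The law $\mu_{A^c}$ is the convolution of the $k$ probability measures $\mu_{E_j}*\nu_j$ and of one further probability measure. We insert the
above decomposition in the first factor, then in the second factor of the term containing $R_1$, and so on. This gives
\begin{equation}\label{split}
\mu_{A^c}=\sum_{j=1}^k\gamma_{u_j}*\zeta_j'+R,\qquad\|\zeta_j'\|\le2^{1-j},\quad\|R\|\le2^{-k}.
\end{equation}

\textbf{Step 4: conclusion.} We write
$$
\mu-\Gamma=(\mu_A-\Gamma_A)*\mu_{A^c}+\Gamma_A*(\mu_{A^c}-\Gamma_{A^c})+(\Gamma_A*\Gamma_{A^c}-\Gamma).
$$
Since $\Sigma_A\ge I/128$, (\ref{gauss}) and (\ref{cum}) show that $\Gamma_A$ is the convolution of $\gamma_{1/256}$ with a measure of norm at most $C$.
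By Proposition \ref{prop-smooth} and (\ref{mult}), the last two terms have norm at most $C\eps^{r-1}$. By (\ref{split}) and Proposition
\ref{prop-smooth}, the first term has norm at most
$$
C\sum_{j\ge1}2^{-j}(j+1)^C\eps^{r-1}+C2^{-k}\le C\eps^{r-1}+Ce^{-cJ}+C2^{-c_1\eps^{-1/4}}\le C(\mR+e^{-cJ}).\quad\square
$$

\subsection{Identically distributed summands}

\textbf{Proof of Theorem \ref{th-iid}$(i)$.} Let $X_i=F_i/\sqrt n$ and $L_p=\sum_i\E|X_i|^p$. Then $\Lambda_r$ and $\ell_s$ are at most
$L_s\le a^{s-2}$. Since $\beta\ge1$, Proposition \ref{prop-omega}$(ii)$ gives $J\ge\omega_0/a^2$. If $s\le4$, then $r \le 3$ or $s=4$, and $\ell_4\le L_s$. If $s\ge4$,
H\"older's inequality and $L_2=N$ give
\begin{equation}\label{holder}
L_p\le N^{\frac{s-p}{s-2}}a^{p-2}\le b^{p-2}\qquad(4\le p\le s),
\end{equation}
and in particular $\ell_4\le b^2$. In all cases $\mR\le2\mE$, so Theorem \ref{th-gen} applies when $\mE\le1/2$.

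When $\mE>1/2$ it is enough to check that $\|\Gamma_{n,r}\|\le C(1+\mE)$. This is clear for $r=2$. For $s\ge4$, (\ref{holder}) and (\ref{bessel}) give
$\|\kappa_p\|_*\le Cb^{p-2}$ for $3\le p\le r$, so $\|\Gamma_{n,r}\|\le C(1+b)^{r-2}$ by (\ref{gauss}). There remains the case $r=3\le s<4$. Splitting the third
moment at $|X_i|=a$ and using (\ref{bessel}), we find $\|\kappa_3\|_*\le(a^{4-s}L_s)^{1/2}+a^{3-s}L_s\le2a\le2(1+\mE)$. $\square$

For $s=r+1$ and $\beta=\E|F|^{r+1}$ we have $\mE=(1+N^{(r-3)/2})a^{r-1}$ and
$e^{-c\,\omega_0/a^2}\le C\omega_0^{-(r-1)/2}a^{r-1}$. This proves (\ref{intro-main}).

\subsection{Optimality}

All three lower bounds come from one family. Fix $k\in\{1,N\}$, $x>0$ and $0<v<1$. Let $(Z_t)$ be a L\'evy process in $\R^N$ with independent
coordinates. Each of the first $k$ coordinates is the sum of a Brownian motion of variance $1-v$ and of an independent compensated Poisson process
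with jump size $x$ and intensity $v/x^2$. The other coordinates are standard Brownian motions. We take
$$
F=\sqrt n\,Z_{1/n}.
$$
Then $F$ is isotropic and $S_n$ has the law of $Z_1$, whose cumulants are $\kappa_p(z)=vx^{p-2}\sum_{j\le k}z_j^p$ for $p\ge3$. In particular $\mu_n$ and
$\Gamma_{n,r}$ do not depend on $n$. Proposition \ref{prop-omega}$(iv)$ gives $\omega(F)\ge(1-v)/2$.

Rosenthal's inequality \cite{R} states that $\E(\sum\xi_j)^t\le C_t((\sum\E\xi_j)^t+\sum\E\xi_j^t)$ for independent $\xi_j\ge0$ and $t\ge1$. We apply it to
the squared coordinates of $F$. The $p$th absolute central moment of a Poisson variable of mean $\theta$ is at most $C_p(\theta^{p/2}+\theta)$, so
\begin{equation}\label{ros}
\E|F|^p\le C_p\big(N^{p/2}+kvx^{p-2}n^{p/2-1}\big)\qquad(p\ge2).
\end{equation}
Hence, if $\beta\ge2C_sN^{s/2}$, the vector $F$ meets the constraints of Theorem \ref{th-iid}$(ii)$ as soon as
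\begin{equation}\label{adm}
kvx^{s-2}\le a^{s-2}/(2C_s),\qquad v\le1-2\omega_0 .
\end{equation}

\textbf{Proof of Theorem \ref{th-iid}$(ii)$.} It suffices to find one law for each of the three terms. Below, $c_0$ is a sufficiently small constant, and
(\ref{adm}) holds for each of our choices. Hats denote characteristic functions.

\textbf{Case 1: rare large jumps.} Take $k=1$, $x=1$ and $v=c_0\min(1,a^{s-2})$. At the frequency $e_1$,
$$
\hat\mu_n=e^{-1/2}\exp\Big(v\sum_{p\ge3}\frac{\mathrm i^p}{p!}\Big),\qquad
\hat\Gamma_{n,r}=e^{-1/2}\Big(1+v\sum_{p=3}^r\frac{\mathrm i^p}{p!}+O(v^2)\Big).
$$
Since $|\sum_{p>r}\mathrm i^p/p!|\ge\frac23/(r+1)!$, we obtain $d_{TV}(\mu_n,\Gamma_{n,r})\ge c\min(1,a^{s-2})$.

\textbf{Case 2: skewness in all directions.} If $s\le4$, then $\min(1,b^{r-1})\le\min(1,a^{s-2})$ and Case 1 suffices. Let $s>4$, so that $r\ge4$. Take $k=N$,
$v=1/2$ and $x=y/\sqrt N$, with $y=c_0\min(1,b)$. Apply (\ref{intro-main}) at order $r+1$, use (\ref{ros}) with $p=r+2$, and let $n\to\infty$. The left hand side
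does not depend on $n$, so
$$
d_{TV}(\mu_n,\Gamma_{n,r+1})\le CN^{(r-2)/2}Nx^r=Cy^r .
$$
On the other hand $\Gamma_{n,r+1}-\Gamma_{n,r}=P_{r-1}(-\partial)\gamma=h\gamma$. If $P_{r-1}(z)=\sum_\alpha c_\alpha z^\alpha$ in multiindex notation, then
$h=\sum_\alpha c_\alpha H_\alpha$, where the $H_\alpha$ are the Hermite polynomials, and $\|h\|_{L^2(\gamma)}^2=\sum_\alpha c_\alpha^2\,\alpha!$. The part of degree
$3(r-1)$ of $P_{r-1}$ is
$$
\frac{(x/12)^{r-1}}{(r-1)!}\Big(\sum_{j=1}^Nz_j^3\Big)^{r-1}.
$$
The coefficients of the last power are nonnegative integers with sum $N^{r-1}$. Therefore $\|h\|_{L^2(\gamma)}\ge c(x\sqrt N)^{r-1}=cy^{r-1}$. By Gaussian
hypercontractivity, the $L^1(\gamma)$ and $L^2(\gamma)$ norms of a polynomial are equivalent, with a constant depending only on its degree \cite[Chapter 5]{J}. Thus
$$
d_{TV}(\mu_n,\Gamma_{n,r})\ge cy^{r-1}-Cy^r\ge c\min(1,b^{r-1}).
$$

\textbf{Case 3: an almost lattice law.} If $a\ge1$, Case 1 already gives a constant lower bound. Otherwise take $k=1$, $v=1-2\omega_0$ and $x=c_0a$. At the
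frequency $\xi e_1$ with $\xi=2\pi/x$, the Poisson factor has modulus $1$. So
$$
|\hat\mu_n|=e^{-\omega_0\xi^2}\ge e^{-\xi^2/4},\qquad|\hat\Gamma_{n,r}|\le C\xi^{3r}e^{-\xi^2/2}.
$$
For small $c_0$ the second quantity is at most half of the first. Hence
$d_{TV}(\mu_n,\Gamma_{n,r})\ge\frac12e^{-C\omega_0/a^2}$. $\square$

\textbf{Proof of Corollary \ref{cor}.} Only the lower bound remains. Apply Theorem \ref{th-iid}$(ii)$ with $s=r+1$ and $\beta=CN^{s/2}$, and note that
$\E|F|^{r+1}n^{-(r-1)/2}\le a^{r-1}$. Large values of $n$ force a constant at least $c(1+N^{(r-3)/2})$. A value of $n$ with
$\omega_0/2\le a^2\le\omega_0$ gives a distance at least $c$, which forces a constant at least $c\,\omega_0^{-(r-1)/2}$. $\square$

\appendix
\section{Lower bounds for the overlap coefficient}\label{app}

\textbf{Proof of Proposition \ref{prop-omega}.} $(i)$ If $X$ has an absolutely continuous component, then $m_X(\tau)>0$ for small $\tau$, because translations
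are continuous in $L^1$. If instead $X$ is concentrated on a Lebesgue null set $E$, then $\P(X+h\in E)=0$ for almost every $h$, by Fubini's theorem. So $m_X\equiv0$.

$(ii)$ This follows from $m_{X/t}(\tau/t)=m_X(\tau)$.

$(iii)$ Let $\mathrm v_N$ be the volume of the unit ball of $\R^N$. A translation by $h$ moves out of a ball of radius $r_0$ a fraction of its volume which is at most
$|h|\mathrm v_{N-1}/(r_0\mathrm v_N)\le|h|\sqrt N/r_0$. Hence $m_X(\tau)\ge m_0/2$ for $\tau=\min(1,r_0/(2\sqrt N))$.

$(iv)$ We have $\|p(\cdot-h)-p\|_{L^1}\le|h|/\sigma$, so $m_X(\sigma)\ge1/2$. The two examples follow from Cauchy--Schwarz. $\square$

We finish with the model of \cite{BCP} mentioned in Remark \ref{rem-blocks}. By Proposition \ref{prop-omega}$(iii)$, the uniform Doeblin condition of that paper
implies the overlap assumption below.

\begin{proposition}\label{prop-deg}
Let $Y_i$ be independent isotropic vectors in $\R^d$ with $\omega(Y_i)\ge\omega_0>0$. Let $M_i$ be $N\times d$ matrices with $\frac1n\sum_iM_iM_i^T=I$ and
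$\E|M_iY_i|^{r+1}\le\beta$. Then $S=n^{-1/2}\sum_iM_iY_i$ satisfies $d_{TV}(\law(S),\Gamma_r(S))\le Cn^{-(r-1)/2}$, where $C$ depends on $r,N,\beta,\omega_0$.
\end{proposition}

\textbf{Proof.} Here constants may depend on these four parameters. The $M_i$ and the cumulants of $S$ up to order $r$ are bounded, so we may assume that $n$ is large.
As long as at most $cn$ indices have been used, they carry a covariance at most $I/2$. For every unit vector $e$ there is then an unused index $i$ with
$|M_i^Te|^2\ge1/2$.

We can thus choose successively unused indices $i_1,\ldots,i_N$ and unit vectors $y_1,\ldots,y_N$ such that $M_{i_l}y_l$ is at distance at least $2^{-1/2}$ from the span of the
preceding vectors. These $N$ vectors are bounded and their determinant is at least $2^{-N/2}$ in absolute value. So every $h\in\R^N$ can be written as $\sum_lM_{i_l}h_l$ with
$|h_l|\le C|h|$. Since $m_{Y_i}(\sqrt{\omega_0/2})\ge\omega_0/2$, the block $B=\{i_1,\ldots,i_N\}$ satisfies $\omega(\sqrt nS_B)\ge c$.

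Repeating the construction gives $cn$ disjoint blocks, with total covariance at most $I/2$. Apply Theorem \ref{th-gen} with $s=3$ and $a=C/\sqrt n$. Then $J\ge cn$ and
$\mR\le Cn^{-(r-1)/2}$. $\square$

\begin{thebibliography}{99}\small

\bibitem{BC} V. Bally, L. Caramellino. Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22 (2016). arXiv:1407.0896.

\bibitem{BCP} V. Bally, L. Caramellino, G. Poly. Convergence in distribution norms in the CLT for non identical distributed random variables. \emph{Electron. J. Probab.} 23 (2018). arXiv:1606.01629.

\bibitem{Ba} A. D. Barbour. Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72 (1986).

\bibitem{BR} R. N. Bhattacharya, R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov, F. G\"otze. Berry--Esseen bounds in the entropic central limit theorem. \emph{Probab. Theory Related Fields} 159 (2014), 435--478.

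\bibitem{BG} S. G. Bobkov, F. G\"otze. Berry--Esseen bounds in local limit theorems. arXiv:2407.20744.

\bibitem{Bo} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{EMZ} R. Eldan, D. Mikulincer, A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48 (2020). arXiv:1806.09087.

\bibitem{F} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953).

\bibitem{J} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{K} A. Katsevich. Saddle point approximation and central limit theorem for densities in high dimensions. arXiv:2510.21545.

\bibitem{L} Z. Ling. The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.

\bibitem{Ma} B. Maurey. Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque} 11 (1974).

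\bibitem{Mi} J. Mineka. A criterion for tail events for sums of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973).

\bibitem{P} Yu. V. Prohorov. A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR} 83 (1952).

\bibitem{RY} S. T. Rachev, J. E. Yukich. Rates for the CLT via new ideal metrics. \emph{Ann. Probab.} 17 (1989), 775--788.

\bibitem{R} H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970).

\bibitem{SM} S. Kh. Sirazhdinov, M. Mamatov. On convergence in the mean for densities. \emph{Theory Probab. Appl.} 7 (1962).

\bibitem{Z} M. Zhilova. Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.

\end{thebibliography}

\end{document}
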